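\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\kl}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\blank}{\square}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Hole}{\mathsf{Hole}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\pk}{\mathsf{pk}}
\newcommand{\sk}{\mathsf{sk}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\negl}{negl}

\title{Generation Order as Hidden Memory:\\ Universality and Limitations of Stateless Samplers}
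\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which distributions can be generated by single-symbol operations when the unfinished output is the only memory. We show that (1) inserting blanks and later filling them suffices to approximate every efficient sampler that produces $n$ tokens over a $q$-symbol alphabet from up to about $n/(3q)$ random bits, and the order $n/q$ is optimal if exponentially secure pseudorandom generators exist; (2) inserting tokens does not suffice, already over the binary alphabet, if and only if one-way functions exist; (3) under standard assumptions, neither does filling blanks alone, nor any polynomial number of in-place insertions, deletions, and substitutions; (4) a stateless sampler that chooses its order of unmasking can carry out public-key steganography. Result (2) answers a question of Arnon, Bogdanov, Lou, Malavolta, Rosen, and Taschin (2026), whose separation needs an exponential alphabet and subexponential hardness. Result (4) shows that their safety guarantee for left-to-right models does not extend to masked generation.
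\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

An ordinary sampling program draws a seed, computes its output, and throws the seed away. A generative model without private memory has nowhere to keep a seed except in the text it is writing. Whatever it stores there must fit the eventual output, and must be gone when the output is complete.

For left-to-right generation this obstacle is well understood. Building on Vadhan and Zheng~\cite{VZ12} and Agrawal et al.~\cite{ACHV19}, Arnon, Bogdanov, Lou, Malavolta, Rosen, and Taschin~\cite{ABL26} characterize the distributions that such models can sample with logarithmic state. Pseudorandom generators, public-key encryption, and public-key steganography are all out of reach.

Much less is known when the model may choose where to write. Arnon et al.\ show that \emph{insertional} samplers, which can insert a token anywhere, are stronger than left-to-right ones and can sample a specially designed pseudorandom generator. Their one example of an efficient distribution that is hard for insertional samplers has an alphabet exponential in the output length. They leave open whether this is necessary, and propose studying deletions and substitutions. Behind these questions lies a more basic one:
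\begin{quote}
\emph{Over an alphabet of ordinary size, is any stateless single-symbol generation rule as powerful as unrestricted efficient sampling?}
\end{quote}

We answer this question for four rules that underlie current non-autoregressive models. Each acts on a \emph{canvas} that may contain tokens and, for two of the rules, a blank symbol $\blank$.
\begin{center}
\begin{tabular}{lll}
\hline
Sampler & One step & Related models\\
\hline
insertional & insert a token & Insertion Transformer~\cite{SCKU19}\\
masked & fill one of $n$ initial blanks & masked diffusion~\cite{AJH21}\\
editing & insert, delete, or replace a token & Edit Flows~\cite{HKGC25}\\
placeholder & insert a blank, or fill a blank & FlexMDM~\cite{Kim25}, see also~\cite{GWZ19}\\
\hline
\end{tabular}
\end{center}
As in~\cite{ABL26}, each step is chosen by an arbitrary efficient circuit with fresh coins, and the final canvas is the output. The placeholder rule turns out to be universal, up to a limit on randomness that we determine. The other three fail well within that limit.

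\subsection{Our Results}

\paragraph{A universal stateless sampler.}
A placeholder sampler never changes or removes a token, and its canvas is never longer than its output. It can nevertheless simulate a general program.

\begin{theorem}[Theorems~\ref{thm:universal} and~\ref{thm:tight}, informal]
Every distribution on $n$ tokens over an alphabet of size $q$ that is efficiently samplable from
\[
r\leq \frac{n}{3q}-\lceil\log q\rceil
\]
random bits has an efficient stateless placeholder sampler with any prescribed inverse-polynomial KL error. If exponentially secure pseudorandom generators exist, this fails for some $r=O(n/q)$, for every power of two $q$ between a constant and $n/\log n$.
\end{theorem}

The simulation is unconditional. If one-way functions exist and $q\leq n^{1-\Omega(1)}$, it applies to \emph{every} efficient sampler, with error measured by efficient tests (Corollary~\ref{cor:all}). The seed is stored in the pattern of blanks among the copies of one frequent token. Filling these blanks completes the output and erases the seed at the same time.

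\paragraph{Insertional samplers.}
Without blanks, a seed is easy to write down but may be impossible to erase.

\begin{theorem}[Theorem~\ref{thm:insertion} and Remark~\ref{rem:converse}, informal]
One-way functions exist if and only if some polynomial-time samplable distribution on $\zo^n$ has total variation distance $1-\negl(n)$ from every efficient insertional sampler with $O(\log n)$ bits of state.
\end{theorem}

The separation in~\cite{ABL26} is for stateless samplers, uses an alphabet of size $2^{\Theta(n)}$, and assumes security $2^{\Omega(\lambda^\alpha)}$ with $\alpha>1/2$. With an exponentially secure generator, our binary separation reaches KL error $\Omega(n)$, which is the largest possible order.

\paragraph{Editing samplers and masked samplers.}
One might expect the ability to revise to be worth more than a blank symbol. In this setting it is not enough for universality.

\begin{theorem}[Theorem~\ref{thm:editing}, informal]
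Assume public-key encryption with pseudorandom ciphertexts. There is an efficient binary distribution, specified by a random prompt, that cannot be approximated by polynomially many insertions, deletions, and substitutions on a canvas of length $n+O(\log n)$.
\end{theorem}

This covers all single-site Markov chains with efficient, time-varying updates. Some limit on length is needed, since a sampler with room for the seed can write it down and delete it afterwards.

\begin{theorem}[Theorem~\ref{thm:masked}, informal]
Assume collision-resistant hashing. There is an efficient binary distribution, specified by a random prompt, that no efficient masked sampler can approximate, even with $n/7$ bits of state.
\end{theorem}

All three hard distributions use few enough random bits for the placeholder simulation. Moreover, the one that is hard for insertion has an exact masked sampler, and the one that is hard for masking has an exact insertional sampler. Insertion and masking are therefore incomparable, although their combination is universal.

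\paragraph{Consequences (Section~\ref{sec:consequences}).}
Arnon et al.\ suggest bounding an agent's state as a defense against covert communication. We show that this defense depends on the generation order. By postponing predictable tokens, a stateless masked sampler can hide a seed in a perfectly ordinary prefix and then run any public-key steganographic encoder. Their impossibility result does apply to a monitor that sees the order of the writes.

Our results concern what a generation rule can express, and make no claim about what training will find. We do not know whether the editing and masked separations hold without a prompt, or whether the limit on $r$ is needed when $q=2$.

\subsection{Further Related Work}

Jiang, Haghtalab, and Chen~\cite{JHC25} simulate randomized circuits by diffusion language models. Their simulations use auxiliary tokens that are dropped from the output, or rewrite many positions in parallel. Yang et al.~\cite{YZWL25} compare autoregressive, masked, and editing generation as models of computation with intermediate workspace. Our samplers have neither auxiliary tokens nor parallel steps. The insertionally samplable generator of~\cite{ABL26} already uses the order of generation to forget a seed, for a target designed for that purpose. Karchmer~\cite{Kar26} studies hidden computation with a secret key in the model's weights, whereas our samplers can be entirely public.

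Several of our tools come from elsewhere. Selecting an omitted symbol by a checksum is the idea behind the card trick described by Kleber~\cite{Kle02}, and our use of blanks resembles write-once memory codes~\cite{RS82}. Searching a configuration graph backwards from a random output is used by Cook et al.~\cite{CGM25}, following Buhrman et al.~\cite{BCK14}, to invert permutations computed in place. For a randomized sampler such a search need not recover any seed, so further arguments are required. In the editing separation we select public keys by a tag, as in Dolev, Dwork, and Naor~\cite{DDN00}. The masked separation combines rewinding, in the style of inaccessible entropy~\cite{HRVW09}, with the idea that hashing can give a code distance properties against efficient adversaries (see, e.g.,~\cite{SW25}).

\section{Preliminaries}

Logarithms are in base two, $U_r$ is uniform on $\zo^r$, and $\Sigma$ is an alphabet of size $q\geq2$. We use the chain rule, convexity, and data processing for KL divergence, as well as Pinsker's inequality.

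The \emph{overlap} of two distributions is $\ov(P,Q)=\sum_x\min\{P(x),Q(x)\}$. It equals one minus their total variation distance. For every set $E$,
\begin{equation}\label{eq:overlap}
\ov(P,Q)\leq P(E)+Q(\supp(P)\setminus E).
\end{equation}
The Bretagnolle--Huber inequality~\cite{BH79} states that $\kl PQ\geq\log(1/\ov(P,Q))-1$. Thus negligible overlap implies superlogarithmic KL error.

A \emph{target} is a pair $(W,X)$, where $W$ is a possibly empty prompt and $X\in\Sigma^n$. It is \emph{efficient with $r$ random bits} if $X=S(W,U_r)$ for a polynomial-size circuit $S$. We compare a sampler $C$ with a target by comparing $(W,C(W))$ with $(W,X)$. Distances and overlaps are therefore averages over the prompt.

\subsection{Canvas Samplers}

\begin{definition}[Canvas samplers]
A sampler of size $B$ with $k$ bits of state is a sequence of randomized circuits $C_1,\ldots,C_T$, each of size at most $B$. Each circuit reads the prompt, the canvas, the state, and fresh fair coins, and returns a legal operation and a new state. The state is empty at times $0$ and $T$. The output is the final canvas. The sampler is \emph{stateless} if $k=0$.
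\begin{itemize}
\item An \emph{insertional} sampler starts with the empty canvas and inserts one token in each of $T=n$ steps. It is \emph{sequential} if it always inserts at the right end.
\item A \emph{masked} sampler starts with $\blank^n$ and replaces one blank by a token in each of $T=n$ steps.
\item A \emph{placeholder} sampler starts with the empty canvas. In each of $T=2n$ steps it inserts a blank or replaces a blank by a token. The canvas length never exceeds $n$.
\item An \emph{editing} sampler starts with the empty canvas. In each of $T=\poly(n)$ steps it inserts, deletes, or replaces at most one token. The canvas length never exceeds $n+O(\log n)$.
\end{itemize}
\end{definition}

A \emph{configuration} consists of a canvas and a state. Let $V_t$ be the set of configurations that the rule allows at time $t$, whether or not $C$ ever visits them. Fix a prompt. For a choice $\rho$ of the coins of all $T$ circuits, let $F_t^\rho(v)$ be the output obtained by running $C_{t+1},\ldots,C_T$ from $v\in V_t$, and put
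\[
p_t(v,x)=\Pr_\rho[F_t^\rho(v)=x].
\]
With the prompt fixed, $C[A]$ denotes the probability that the output lies in $A$.

\subsection{Cryptographic Assumptions}

Security is always against nonuniform circuits. One-way functions yield polynomial-time pseudorandom generators of every polynomial stretch~\cite{HILL99}. We also use the following three assumptions, each in one theorem.

\emph{Exponentially secure generators.} There is $\gamma>0$ such that, for all large $\lambda$ and all $N\leq2^{\gamma\lambda}$, some $G:\zo^\lambda\to\zo^N$ of size $\poly(\lambda,N)$ fools circuits of size $2^{\gamma\lambda}$ up to advantage $2^{-\gamma\lambda}$. By the usual iteration this follows, with a smaller $\gamma$, from the case $N=\lambda+1$.

\emph{Encryption with pseudorandom ciphertexts.} There is a public-key encryption scheme for $\lambda$-bit messages, with deterministic decryption and negligible decryption error, such that for every message $z$ the pair $(\pk,\Enc(\pk,z))$ is computationally indistinguishable from $\pk$ together with a uniform string. This is the standard building block of public-key steganography~\cite{vAH04}.

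\emph{Collision-resistant hashing.} There is an efficient keyed family $h:\zo^{\lambda^2}\to\zo^\lambda$ for which polynomial-size circuits, given a random key, find a collision with only negligible probability.

\section{Universality of Placeholder Samplers}

The simulation has to keep its seed readable while the canvas grows, and it has to finish after the seed is no longer readable. For the second task we use a blank whose position determines its own value and one further bit.

Identify $\Sigma$ with $\mathbb Z_q$ and number the positions of $u\in\Sigma^{2q}$ from $0$ to $2q-1$. For $b\in\zo$, let $\Hole(u,b)$ be $u$ with position $(\sum_i u_i\bmod q)+qb$ replaced by a blank.

\begin{lemma}[A blank that stores a bit]\label{lem:hole}
The map $\Hole$ is an efficiently invertible bijection from $\Sigma^{2q}\times\zo$ to the strings of length $2q$ with exactly one blank.
\end{lemma}
\begin{proof}
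If the blank is at position $i$, then $b=\lfloor i/q\rfloor$, and exactly one value of the missing token makes the sum congruent to $i$ modulo $q$.
\end{proof}

\begin{theorem}[Universality]\label{thm:universal}
Let $S$ be a circuit of size $B$ that maps a prompt $w$ and a seed $s\in\zo^r$ to $\Sigma^n$, where $r\geq1$ and
\[
n\geq q\,(3r+2\lceil\log q\rceil).
\]
For every $0<\delta\leq1$ there is a stateless placeholder sampler $C$ of size $\poly(n)\cdot B/\delta$ such that $\kl{S(w,U_r)}{C(w)}\leq\delta$ for every prompt $w$.
\end{theorem}

\begin{proof}
Fix $w$ and put $\ell=\lceil\log q\rceil$. Call the last $2q\ell$ positions of an output its \emph{footer}, and the rest its \emph{body}. The body has length at least $3qr$. Hence its most frequent token, with ties broken in a fixed way, occurs in it at least $3r$ times. Write $\sigma(s)$ for this token when the output is $S(w,s)$. For any token $\sigma$, define
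\[
z(\sigma,s)=e(s_1)\cdots e(s_r),\qquad
e(0)=\sigma\blank\blank,\quad e(1)=\blank\blank\sigma.
\]
The sampler has four phases. We describe the last three assuming that the first produces a pair with $\sigma=\sigma(s)$, and we write $x=S(w,s)$. On canvases that do not arise in this way, the circuits perform an arbitrary deterministic legal operation.

\begin{enumerate}
\item \emph{Write a seed.} Insert $3r$ blanks. Then fill one blank in each triple, from left to right, to obtain $z(\sigma,s)$. For the first triple, draw a uniform $s'$ and set $(\sigma,s_1)=(\sigma(s'),s'_1)$. For triple $j>1$, read $(\sigma,s_{<j})$ from the canvas and draw $M=\lceil rq/\delta\rceil$ independent uniform extensions $s'$ of $s_{<j}$. Set $s_j=s'_j$ for the first extension with $\sigma(s')=\sigma$. If there is none, choose $s_j$ uniformly.

\item \emph{Write the footer.} Split the footer of $x$ into blocks $u_1,\ldots,u_\ell$ of length $2q$, and let $b_1\cdots b_\ell$ be the binary representation of $\sigma$. Append $\Hole(u_1,b_1)\cdots\Hole(u_\ell,b_\ell)$ from left to right. Here and in the next phase, a token is written by inserting a blank and filling it in the following step.

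\item \emph{Write the body.} Match the $3r$ symbols of $z(\sigma,s)$, in order, with the first $3r$ occurrences of $\sigma$ in the body of $x$. Insert all the other tokens of the body in their proper places, from left to right.

\item \emph{Erase the seed.} Fill the $2r$ blanks of the body with $\sigma$. Then fill the $\ell$ blanks of the footer using Lemma~\ref{lem:hole}.
\end{enumerate}
The final canvas is $x$. The length of each phase depends only on $n,q,r$, so each circuit knows its phase.

\paragraph{No state is needed.}
Phase 1 is stateless as described. In phases 2 and 3, the next operation is determined by $s$ and the step number, so it suffices to recover $s$ from the canvas. In phase 2, the first $3r$ symbols are $z(\sigma,s)$.

In phase 3, the last $2q\ell$ symbols give $\sigma$ by Lemma~\ref{lem:hole}. Discard these symbols, and then discard every token other than $\sigma$. What remains is $z(\sigma,s)\sigma^i$ for some $i\geq0$, with at most one additional blank that has just been inserted. Every maximal run of blanks in $z(\sigma,s)\sigma^i$ has even length. An additional blank therefore creates a unique odd run, and shortening that run by one restores $z(\sigma,s)\sigma^i$. This recovers $s$.

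In phase 4, the footer gives $\sigma$ for as long as the body has a blank. Each footer blank is determined by its own block.

\paragraph{Error and size.}
Let $P$ be the distribution of $(\sigma(s),s)$ for uniform $s$, and let $Q$ be the distribution of the pair produced by phase 1. They agree on $(\sigma,s_1)$. For $j>1$, fix $(\sigma,s_{<j})$ of positive probability under $P$, and put $a=P(\sigma\mid s_{<j})$. All $M$ attempts fail with probability $\varphi=(1-a)^M$. A successful attempt has exactly the conditional distribution given by $P$. Hence
\[
Q(s_j\mid\sigma,s_{<j})=(1-\varphi)\,P(s_j\mid\sigma,s_{<j})+\varphi/2 .
\]
The divergence from any bit to a uniform bit is at most one. By convexity, the conditional divergence at this step is at most $\varphi$. For each $s_{<j}$, its average over $\sigma$ is at most
\[
\sum_{\sigma\in\Sigma}P(\sigma\mid s_{<j})\bigl(1-P(\sigma\mid s_{<j})\bigr)^M\leq\frac qM ,
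\]
since $a(1-a)^M\leq1/M$ for $a\in[0,1]$. The chain rule gives $\kl PQ\leq rq/M\leq\delta$. Phases 2--4 apply a deterministic map that sends $(\sigma(s),s)$ to $S(w,s)$, so data processing proves the error bound. Each step evaluates $S$ and $\sigma(\cdot)$ at most $M=O(n/\delta)$ times, which gives the size bound.
\end{proof}

The hypothesis can be weakened from few random bits to small support. It can be dropped if the output only has to pass efficient tests.

\begin{corollary}[Targets with long seeds]\label{cor:all}
Let $(W,X)$ be an efficient target with any polynomial number of random bits, and let $\delta=1/\poly(n)$.
\begin{enumerate}
\item Suppose that $X$ takes at most $2^h$ values for each prompt, and that $r=\lceil h+2\log(1/\delta)\rceil$ satisfies the hypothesis of Theorem~\ref{thm:universal}. Then a polynomial-size stateless placeholder sampler has total variation error at most $\delta$.
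\item Suppose that one-way functions exist and $q\leq n^{1-\epsilon}$ for a constant $\epsilon>0$. Then there is a polynomial-size stateless placeholder sampler that no polynomial-size circuit distinguishes from the target with advantage greater than $\delta+\negl(n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $X=S(W,U_R)$. For the first item, choose a random affine map $g:\zo^r\to\zo^R$. Fix a prompt $w$ and an output of probability $p$. By pairwise independence, its probability under $S(w,g(U_r))$ has mean $p$ and variance at most $p2^{-r}$. By Cauchy--Schwarz, the expected total variation distance is at most $\frac12 2^{(h-r)/2}\leq\delta/2$. Fix a map $g$ that achieves this on average over $W$. For the second item, let $g$ instead be a pseudorandom generator with seed length $r=\lfloor n^{\epsilon/2}\rfloor$. In both cases, apply Theorem~\ref{thm:universal} to $S(w,g(s))$ with KL error $\delta^2/2$, and use Pinsker's inequality.
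\end{proof}

\section{Running a Sampler Backwards}

A sampler without blanks has not many more configurations than there are strings of length $n$. For fixed coins, few configurations can then lead to a typical string, and we can find all of them. Define
\[
\Tree_\rho(x)=\{(t,v):0\leq t\leq T,\ v\in V_t,\ F_t^\rho(v)=x\}.
\]

\begin{lemma}[Backward search, cf.~\cite{CGM25}]\label{lem:tree}
Suppose that $\sum_t|V_t|\leq\Gamma q^n$, and let $K\geq1$.
\begin{enumerate}
\item For every prompt and every $\rho$, at most a $\Gamma/K$ fraction of $x\in\Sigma^n$ have $|\Tree_\rho(x)|>K$.
\item Given the prompt, $\rho$, and $x$, a circuit of size $\poly(K,2^k,B,T,n,q)$ lists $\Tree_\rho(x)$ if it has at most $K$ elements, and otherwise reports that it is larger.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $\Tree_\rho(x)$ are disjoint for different $x$, which gives the first item. For the second, regard $\Tree_\rho(x)$ as a tree with root $(T,x)$, in which the parent of a configuration is its successor under $\rho$. To find the children of $(t,v)$, try all $O(nq)$ ways to undo one operation and all $2^k$ previous states, and evaluate $C_t$ on each candidate in $V_{t-1}$. Stop the search if it finds more than $K$ vertices.
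\end{proof}

Pseudorandomness alone cannot rule out insertional sampling, as the generator of~\cite{ABL26} shows. We also require that a nearly finished canvas leave few choices.

\begin{definition}[Separated distributions]
A distribution $L$ on $\Sigma^n$ is \emph{$(J,\Lambda,\eta)$-separated} if there is a set $A\subseteq\supp(L)$ with $L(A)\geq1-\eta$ such that every string of length $n-J$ is a subsequence of at most $\Lambda$ members of $A$.
\end{definition}

A sampler for a separated distribution must take its last $J$ steps almost deterministically. It then acts as a decompressor, and backward search detects the compression.

\begin{lemma}[Separated pseudorandom distributions are hard]\label{lem:separated}
There is a constant $c_0\geq1$ with the following property. Let $C$ be an insertional or placeholder sampler of size $B$ with $k$ bits of state. Put $\mu=k$ in the first case and $\mu=k+3(n+1)/q$ in the second. Let $K\geq1$. If $L$ is $(J,\Lambda,\eta)$-separated and is $\epsilon$-indistinguishable from uniform for circuits of size $(K2^kBnq)^{c_0}$, then
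\[
\ov(L,C)\leq\eta+2\sqrt{\Lambda\xi},
\qquad\text{where}\quad
\xi=\epsilon+2^{\mu+1}\bigl(1/K+2^{-J/2}\bigr).
\]
\end{lemma}
\begin{proof}
Under both rules the canvas determines the time. Let $N_j$ be the number of configurations with exactly $n-j$ tokens. For insertional samplers, $N_j\leq2^kq^{n-j}\leq2^{\mu-j}q^n$. For placeholder samplers, the number of ways to place the blanks is $\sum_{m=n-j}^n\binom m{n-j}=\binom{n+1}j$, so again
\[
N_j\leq2^k\binom{n+1}jq^{n-j}
\leq2^{k-j}(1+2/q)^{n+1}q^n\leq2^{\mu-j}q^n .
\]
At time $t=T-J$, the number $j$ of missing tokens satisfies $J/2\leq j\leq J$. Consequently,
\[
\sum_i|V_i|\leq2^{\mu+1}q^n
\qquad\text{and}\qquad
|V_t|\leq2^{\mu+1-J/2}q^n .
\]

Let $A$ witness that $L$ is separated. Put $\theta=\sqrt{\xi/\Lambda}$ and
\[
E=\{x\in A:p_t(v,x)\geq\theta\text{ for some }v\in V_t\}.
\]
The tokens of any $v\in V_t$ form a subsequence of the final output of length at least $n-J$. Thus at most $\Lambda$ members of $A$ can be reached from $v$, and $C[A\setminus E]\leq\Lambda\theta$. By~\eqref{eq:overlap},
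\[
\ov(L,C)\leq\eta+L(E)+\Lambda\theta .
\]

To bound $L(E)$, consider the following test on a string $x$. Draw $\rho$, and accept if $\Tree_\rho(x)$ has more than $K$ elements or contains a configuration at time $t$. By Lemma~\ref{lem:tree}, the test has the permitted size if $c_0$ is large enough. For each $\rho$, at most $|V_t|$ strings satisfy the second condition. The test therefore accepts a uniform string with probability at most $2^{\mu+1}(1/K+2^{-J/2})$, and a sample of $L$ with probability at most $\xi$. It accepts every $x\in E$ with probability at least $\theta$. Hence $L(E)\leq\xi/\theta=\sqrt{\Lambda\xi}$.
\end{proof}

\section{Separations}

We apply Lemma~\ref{lem:separated} to insertional samplers in Section~\ref{sec:insertion} and to placeholder samplers in Section~\ref{sec:tight}. Sections~\ref{sec:editing} and~\ref{sec:masked} treat editing and masked samplers.

\subsection{Separating General Samplers from Insertional Samplers}\label{sec:insertion}

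We transform an arbitrary pseudorandom generator so that its output remains pseudorandom, but each block almost always determines the entire string.

\begin{theorem}[A binary distribution that is hard for insertion]\label{thm:insertion}
Assume that one-way functions exist, and let $n=4\lambda(2\lambda+1)$. There is a distribution $L$ on $\zo^n$, samplable in polynomial time from $5\lambda$ random bits, such that:
\begin{enumerate}
\item Every polynomial-size insertional sampler with $O(\log n)$ bits of state has negligible overlap with $L$.
\item A polynomial-size stateless masked sampler samples $L$ exactly.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\F$ be the field with $2^{4\lambda}$ elements. Fix $2\lambda$ distinct points $\alpha_1,\beta_1,\ldots,\alpha_\lambda,\beta_\lambda\in\F$, and put $e=2\lambda+1$. Let $G:\zo^\lambda\to\F^{2\lambda}$ be a pseudorandom generator, and let $f_s$ be the polynomial of degree at most $e-2$ with coefficient vector $G(s)$. To sample $L$, draw uniform $s\in\zo^\lambda$ and $\kappa\in\F$, and output
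\[
(\kappa,Y_1,\ldots,Y_\lambda),\qquad
Y_j=\bigl(\kappa^e+f_s(\kappa+\alpha_j),\ \kappa^{e+1}+f_s(\kappa+\beta_j)\bigr).
\]
For fixed $\kappa$, interpolation shows that $(Y_1,\ldots,Y_\lambda)$ is a bijective function of the coefficient vector. Replacing $G(s)$ by a uniform vector thus makes the output uniform, so $L$ is pseudorandom.

\paragraph{Blocks rarely collide.}
Fix $j$ and two polynomials $f,f'$ of degree at most $e-2$. The pairs $(\kappa,f)$ and $(\kappa',f')$ give the same block $Y_j$ exactly when $(\kappa,\kappa')$ is a common zero of
\begin{align*}
P(u,v)&=u^e-v^e+f(u+\alpha_j)-f'(v+\alpha_j),\\
Q(u,v)&=u^{e+1}-v^{e+1}+f(u+\beta_j)-f'(v+\beta_j).
\end{align*}
The highest-degree homogeneous part of $\gcd(P,Q)$ divides both $u^e-v^e$ and $u^{e+1}-v^{e+1}$, and hence divides $u-v$. Up to a scalar, $\gcd(P,Q)$ is therefore $1$ or $u-v+d$ for some $d\in\F$. In the latter case $P(u,u+d)$ vanishes identically. Its coefficient of $u^{e-1}$ is $-ed$, and $e$ is odd, so $d=0$. The identity $P(u,u)=0$ then gives $f=f'$.

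If $f\neq f'$, then $P$ and $Q$ are coprime, and B\'ezout's theorem allows at most $e(e+1)$ common zeros. If $f=f'$, then $P/(u-v)$ and $Q/(u-v)$ are coprime, and the same bound holds for common zeros with $u\neq v$.

Let $A$ consist of the strings in $\supp(L)$ that differ from every other string of $\supp(L)$ in all $\lambda$ blocks. For fixed $s$, a union bound over $j$ and over the at most $2^\lambda$ polynomials $f_{s'}$ shows that the sample lies outside $A$ with probability at most
\[
\eta=\lambda\, e(e+1)\,2^{-3\lambda}.
\]

\paragraph{The lower bound.}
Put $J=\lambda-1$, and let $z$ have length $n-J$. If $z$ is a subsequence of $x\in A$, then some block of $x$ contains none of the $J$ deleted positions, and so occurs contiguously in $z$. The index of this block and its starting position in $z$ determine $x$. Thus $L$ is $(\lambda-1,\lambda n,\eta)$-separated. For every polynomial $K$, Lemma~\ref{lem:separated} gives
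\[
\ov(L,C)\leq\negl(n)+2\sqrt{\lambda n\,2^{k+1}/K}.
\]
Since $2^k$ is bounded by a fixed polynomial and $K$ is arbitrary, the overlap is negligible.

\paragraph{The masked sampler.}
Divide the first $4\lambda$ positions into groups of four. In each group, choose one half at random and fill its two positions with uniform bits. Then fill a random position of the other half with a uniform bit. This requires no state, and makes group $j$ a uniform string with one blank. By Lemma~\ref{lem:hole}, it equals $\Hole(u_j,s_j)$ for independent uniform $u_j\in\zo^4$ and $s_j\in\zo$. Set $\kappa=u_1\cdots u_\lambda$ and $s=s_1\cdots s_\lambda$. Write $Y_1,\ldots,Y_\lambda$, decoding $(\kappa,s)$ afresh at every step. Finally, complete each group to $u_j$.
\end{proof}

\begin{remark}[The assumption is necessary]\label{rem:converse}
The converse is the standard argument from distributional inversion. Suppose that $L=S(U_r)$ is samplable in polynomial time and satisfies item 1. Consider the function $(i,s)\mapsto(i,S(s)_{<i})$. A circuit that samples its preimages with total variation error $1/(2n)$ gives a stateless sequential sampler for $L$ with error at most $1/2$: invert the current prefix and output the next bit. The function is therefore distributionally one-way, and one-way functions exist by Impagliazzo and Luby~\cite{IL89}.
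\end{remark}

\subsection{The Limit of Placeholder Samplers}\label{sec:tight}

If the target circuit may be nonuniform, a random affine map gives separation against a linear number of deletions.

\begin{theorem}[Optimality of the simulation]\label{thm:tight}
Assume that exponentially secure generators exist. There is a constant $c$ such that the following holds for all large $n$. Let $q\leq n$ be a power of two, and let $u$ be an integer with $\log n\leq u\leq n/c$. There is an efficient distribution $L$ on $\Sigma^n$ with at most $cu$ random bits such that:
\begin{enumerate}
\item Every insertional sampler of size $2^u$ with $u$ bits of state has overlap at most $2^{-u}$ with $L$.
\item If $u\geq n/q$, the same holds for placeholder samplers.
\end{enumerate}
\end{theorem}

Taking $u=\lceil n/q\rceil$ and comparing with Theorem~\ref{thm:universal}, we find that the largest seed length for which placeholder samplers are universal is $\Theta(n/q)$, for all powers of two with $2c\leq q\leq n/(4\log n)$. Taking $q=2$ and $u=\lfloor n/c\rfloor$ gives KL error $\Omega(n)$ for insertional samplers, whereas the uniform sampler always has error at most $n$.

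\begin{proof}
Put $\lambda=\lceil13c_0u/\gamma\rceil$ and $J=\lfloor n/20\rfloor$. Choose $c$ so large that $\lambda\leq cu/8\leq n/8$ and $J\geq16u+2$. Identify $\Sigma^n$ with the field of order $q^n$, and let $G:\zo^\lambda\to\Sigma^n$ be an exponentially secure generator. We take $L=aG(U_\lambda)+b$ for suitable fixed field elements $a\neq0$ and $b$.

For random such $a,b$, two distinct values of $G$ are mapped to a uniform pair of distinct strings. The probability that these share a subsequence of length $n-J$ is at most
\[
\frac{\binom nJ^2q^J}{q^n-1}\leq2\cdot2^{0.58n}q^{-0.95n}\leq2^{1-0.37n},
\]
where we used $\binom nJ\leq2^{0.29n}$. There are at most $2^{2\lambda}\leq2^{n/4}$ pairs. Hence some choice of $a,b$ makes $L$ $(J,1,0)$-separated.

Apply Lemma~\ref{lem:separated} with $K=2^{8u+1}$. Its circuit bound is at most $2^{(12u+1)c_0}$. Enlarging $c_0$ if necessary, this bound plus the cost of the affine map is at most $2^{13c_0u}\leq2^{\gamma\lambda}$. We may therefore take $\epsilon=2^{-3u}$. In both items $\mu\leq5u$, so $\xi\leq3\cdot2^{-3u}$. The overlap is at most $2\sqrt{\xi}\leq2^{-u}$.
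\end{proof}

\subsection{Separating General Samplers from Editing Samplers}\label{sec:editing}

The output of an editing sampler need not resemble its earlier canvases, so the preceding argument does not apply. We use instead the fact that a sampler with few choices per step must settle on its output gradually. At some moment, a second output is still reasonably likely.

\begin{lemma}[Two likely outputs]\label{lem:twins}
Fix a prompt. Let $C$ have $T$ steps, and suppose that each configuration has at most $D$ successors. Let $0<\theta<1$, put $\beta=\theta^2/D$, and let $A$ be a set of strings each of which is output with probability less than $\theta$. Let $E$ be the set of $x\in A$ for which there are $x'\in A\setminus\{x\}$, a time $t$, and $v\in V_t$ with
\[
p_t(v,x)\geq\beta\qquad\text{and}\qquad p_t(v,x')\geq\beta .
\]
Then $C[A\setminus E]\leq2T\theta$.
\end{lemma}
\begin{proof}
Put $M_t(v)=\{x\in A:\beta\leq p_t(v,x)<\theta\}$. Let $v_0,\ldots,v_T$ be a random run, with output $x$. We exclude two events.

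The first is that the run takes a transition of probability less than $\theta/D$. This has probability at most $\theta$ at each step. The second is that $M_t(v_t)=\{x\}$ for some $t<T$. Conditioned on any $v_t$ for which $M_t(v_t)$ is a singleton, its element is output with probability less than $\theta$. Each event therefore has probability at most $T\theta$.

Suppose that neither occurs and that $x\in A$. Since $p_0(v_0,x)<\theta$ and $p_T(v_T,x)=1$, there is $t<T$ with $p_t(v_t,x)<\theta\leq p_{t+1}(v_{t+1},x)$. The transition from $v_t$ to $v_{t+1}$ has probability at least $\theta/D$, so $p_t(v_t,x)\geq\beta$. Thus $x\in M_t(v_t)$. This set has a second element, and hence $x\in E$.
\end{proof}

Given a sample $x$, we can search backwards to such a configuration and run forwards to a second sample $x'$, from which $x$ can be recovered in the same way. We design a target for which a secret key certifies that $x'$ lies in a sparse set, while $x$ still looks uniform to the holder of that key.

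\begin{theorem}[A binary target that is hard for editing]\label{thm:editing}
Assume public-key encryption with pseudorandom ciphertexts. There is a polynomial-time samplable binary target $(W,X)$, with $\lambda$ random bits and length $6\lambda+4\leq n\leq\poly(\lambda)$, that has negligible overlap with every polynomial-size editing sampler with $O(\log n)$ bits of state.
\end{theorem}
\begin{proof}
Suppose that encryption uses $d$ coins and produces $c\geq2$ bits. Put $m=3\lambda$, $N=m(1+d)$, and $n=m(1+c)$. Identify $\zo^N$ with a field, and let $G:\zo^\lambda\to\zo^N$ be a pseudorandom generator. The prompt $W$ consists of independent public keys $\pk_{j,b}$ for $j\in[m]$ and $b\in\zo$, a uniform message $z\in\zo^\lambda$, and a uniform field element $a$. To sample $X$, draw $s\in\zo^\lambda$, parse $aG(s)$ as a \emph{tag} $\tau\in\zo^m$ followed by strings $\omega_1,\ldots,\omega_m\in\zo^d$, and output
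\[
X=\bigl(\tau,\ \Enc(\pk_{1,\tau_1},z;\omega_1),\ \ldots,\ \Enc(\pk_{m,\tau_m},z;\omega_m)\bigr).
\]
We parse every $n$-bit string as a tag followed by $m$ ciphertexts. For a string $x$ with tag $\tau$, let $\sk(x)=(\sk_{j,1-\tau_j})_{j\in[m]}$ be the secret keys that the tag does \emph{not} select. The target has three properties.

\begin{enumerate}
\item[(a)] \emph{The triples $(W,X,\sk(X))$ and $(W,U,\sk(U))$ are computationally indistinguishable, where $U$ is uniform on $\zo^n$.}
Except with negligible probability $a\neq0$, so by the security of $G$ we may replace $(\tau,\omega_1,\ldots,\omega_m)$ by uniform bits, even given all secret keys. Now replace the ciphertexts by uniform strings one at a time. The reduction for ciphertext $j$ chooses $\tau$ first, uses its challenge key as $\pk_{j,\tau_j}$, and generates all the other keys itself.

\item[(b)] \emph{Except with negligible probability, every ciphertext in $X$ decrypts to $z$.}
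This holds after the first replacement above, and it can be tested efficiently with the secret keys.

\item[(c)] \emph{Except with probability $2^{-\lambda}$ over $W$, distinct values of $G$ give distinct tags.}
For a fixed pair of distinct values, their difference multiplied by $a$ is uniform, so their tags agree with probability $2^{-3\lambda}$. There are at most $2^{2\lambda}$ pairs.
\end{enumerate}
Call a prompt \emph{regular} if the conclusion of (c) holds. For a regular prompt, distinct strings in the support have distinct tags. Moreover, each has probability at most $\max_y\Pr[G(U_\lambda)=y]$, which is negligible.

Suppose for contradiction that an editing sampler $C$ has overlap at least $\alpha=1/\poly(\lambda)$ for infinitely many $\lambda$. Its limits on length and state give polynomials $\Gamma$ and $D$ such that $\sum_t|V_t|\leq\Gamma2^n$ and each configuration has at most $D$ successors. Set
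\[
\theta=\frac\alpha{8T},\qquad\beta=\frac{\theta^2}D,\qquad K=\Bigl\lceil\frac{16\Gamma}{\alpha\beta}\Bigr\rceil .
\]
We contradict (a) with the following test, which has polynomial size by Lemma~\ref{lem:tree}. On input $(w,x,\sk(x))$:
\begin{enumerate}
\item Draw independent coins $\rho,\rho'$. List $\Tree_\rho(x)$, and reject if it has more than $K$ elements.
\item For each $(t,v)\in\Tree_\rho(x)$, compute $x'=F_t^{\rho'}(v)$.
\item Accept if one of these strings $x'$ has length $n$, satisfies $|\Tree_{\rho'}(x')|\leq K$, and has an index $j$ at which its tag differs from that of $x$ and its ciphertext decrypts to $z$. The key needed for this decryption belongs to $\sk(x)$.
\end{enumerate}

\paragraph{A uniform string is rarely accepted.}
Let $R$ be the set of $n$-bit strings in which at least one ciphertext decrypts to $z$ under the key selected by the string's own tag. Since $z$ is uniform and independent of the keys, $\E|R|\leq m2^{n-\lambda}$. Fix the prompt, the secret keys, $\rho$, and $\rho'$. Every accepted $x$ equals $F_t^\rho(v)$ for some $(t,v)$ in a tree $\Tree_{\rho'}(x')$ of size at most $K$ with $x'\in R$. Hence at most $K|R|$ strings are accepted. The acceptance probability on $U$ is at most $Km2^{-\lambda}$, which is negligible.

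\paragraph{A sample is noticeably often accepted.}
Given the prompt, call $x$ \emph{heavy} if $\Pr_\rho[|\Tree_\rho(x)|>K]>\beta/2$. By Lemma~\ref{lem:tree} and (a), $\Pr[|\Tree_\rho(X)|>K]\leq\Gamma/K+\negl(\lambda)$. Markov's inequality gives
\[
\Pr[X\text{ is heavy}]\leq\frac{2\Gamma}{\beta K}+\negl(\lambda)\leq\frac\alpha8+\negl(\lambda).
\]
Given a regular prompt and its secret keys, let $A$ be the set of strings in the support of the target that are not heavy, whose ciphertexts all decrypt to $z$, and that $C$ outputs with probability less than $\theta$. For other prompts, let $A$ be empty. The last condition excludes at most $1/\theta$ strings, each of negligible target probability. Together with (b) and (c), this gives $\Pr[X\notin A]\leq\alpha/8+\negl(\lambda)$.

Let $E\subseteq A$ be as in Lemma~\ref{lem:twins}, so that $C[A\setminus E]\leq\alpha/4$. Averaging~\eqref{eq:overlap} over the prompt and the secret keys, we obtain
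\[
\alpha\leq\Pr[X\notin A]+\Pr[X\in E]+\alpha/4 .
\]
Thus $\Pr[X\in E]\geq\alpha/2$ for infinitely many $\lambda$.

Fix $x\in E$, with $x'$, $t$, and $v$ as in the definition of $E$. Since $x$ is not heavy, with probability at least $\beta/2$ over $\rho$ we have both $F_t^\rho(v)=x$ and $|\Tree_\rho(x)|\leq K$. Independently, the same holds for $x'$ and $\rho'$. The string $x'$ has a different tag from $x$, and all its ciphertexts decrypt to $z$, so the test accepts when both events occur. It therefore accepts $X$ with probability at least $\alpha\beta^2/8$, contradicting (a).
\end{proof}

\subsection{Separating Insertional Samplers from Masked Samplers}\label{sec:masked}

A masked sampler can erase a seed, but it may have difficulty writing one. Each token it places is tied to a fixed position and so constrains the output. In the next target, any $5\lambda$ positions nearly determine the hash of a seed that is much too long to be stored at that time.

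\begin{theorem}[A binary target that is hard for masking]\label{thm:masked}
Assume collision-resistant hashing, and let $r=\lambda^2$ and $n=6r+\lambda$. There is a polynomial-time samplable binary target $(W,X)$, with $r$ random bits and length $n$, such that:
\begin{enumerate}
\item Every polynomial-size masked sampler with at most $n/7$ bits of state has negligible overlap with the target.
\item A polynomial-size stateless insertional sampler samples the target exactly.
\end{enumerate}
\end{theorem}
\begin{proof}
The prompt consists of a random hash function $h:\zo^r\to\zo^\lambda$ and a uniformly random polynomial $\Pi$ of degree less than $n$ over the field with $2^{7r}$ elements. Embed $\zo^\lambda$ in this field. The values $\Pi(y)$ are uniform and $n$-wise independent. Parse $\Pi(y)$ as $r$ triples $(z_i,j_i,c_i)\in\zo^4\times[4]\times\zo$. For $s\in\zo^r$, define
\[
\mathsf{Code}_y(s)=Z_1\cdots Z_r\ c_1\bar c_1\cdots c_r\bar c_r,
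\]
where $\bar c_i=1-c_i$, and $Z_i$ is $z_i$ with bit $j_i$ flipped if $s_i=1$ and unchanged otherwise. The target is $X=(y,\mathsf{Code}_y(s))$ for uniform $s$ and $y=h(s)$. We call $y$ the \emph{header}. Given the prompt, $s$ can be recovered efficiently from $X$. In particular, $X$ is uniform on $2^r$ strings.

\paragraph{The insertional sampler.}
Write $r$ uniform bits $s$. Insert $y,Z_1,\ldots,Z_r$ in front of them, reading $s$ from the last $r$ positions at every step. Then, for $i=1,\ldots,r$, insert $1-s_i$ immediately before or after $s_i$, so that the pair reads $c_i\bar c_i$. The bit $c_i$ is computed from the header, and the position of $s_i$ depends only on $i$. This proves the second item.

\paragraph{An early canvas leaves few headers.}
Fix a canvas with $5\lambda$ filled positions. At least $4\lambda$ of them lie outside the header. Call $y$ \emph{compatible} with the canvas if these positions agree with $\mathsf{Code}_y(s)$ for some $s\in\zo^r$, whether or not $h(s)=y$.

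Fix $y$ and consider the choice of $\Pi(y)$. If a four-bit group has $a$ filled positions, then all of them except possibly $j_i$ must agree with $z_i$. This has probability $2^{-a}(1+a/4)\leq(5/8)^a\leq2^{-a/2}$. If a pair $c_i\bar c_i$ has $a\in\{1,2\}$ filled positions, it agrees with them with probability at most $1/2\leq2^{-a/2}$. These events are independent, so $y$ is compatible with probability at most $2^{-2\lambda}$. By $n$-wise independence, the probability that some such canvas has $n$ compatible values is at most
\[
3^n\cdot2^{\lambda n}\cdot2^{-2\lambda n}=\negl(\lambda).
\]
Call the prompt \emph{regular} if this does not happen.

\paragraph{Finding a collision.}
Let $C$ have overlap $\alpha$ with the target, and put $t=5\lambda$. Given the prompt, call $x$ \emph{likely} if $p_t(v,x)\geq2^{-\lambda}$ for some $v\in V_t$. Since $|V_t|\leq2^{n/7}(2n)^{5\lambda}$, the likely strings have total target probability at most
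\[
|V_t|\,2^{\lambda-r}\leq2^{-\lambda^2/7+O(\lambda\log\lambda)} .
\]
For a regular prompt, let $A$ be the support of the target with the likely strings removed. Otherwise, let $A$ be empty. By~\eqref{eq:overlap}, the output of $C$ lies in $A$ with some probability $\alpha'\geq\alpha-\negl(\lambda)$.

Given $h$, the collision finder samples $\Pi$, runs $C$ for $t$ steps to a configuration $v$, and completes the run twice with independent coins. Let $u$ be the probability that one completion lies in $A$, given the prompt and $v$. Completions in $A$ have fewer than $n$ possible headers. By Cauchy--Schwarz, the two completions lie in $A$ and share a header with probability at least $u^2/n$. They equal the same member of $A$ with probability at most $2^{-\lambda}$, because no member of $A$ is likely. Two distinct members of the support with the same header decode to a collision of $h$. Since $\E u=\alpha'$, the finder succeeds with probability at least $(\alpha')^2/n-2^{-\lambda}$. Hence $\alpha$ is negligible.
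\end{proof}

\section{Consequences}\label{sec:consequences}

Arnon et al.~\cite{ABL26} prove that the encoder of a public-key steganography scheme cannot be an efficient sequential sampler with logarithmic state and a polynomial-size alphabet. We show that the analogous statement for masked samplers is false. The obstacle of Section~\ref{sec:masked} disappears once the output begins with ordinary autoregressive text.

\begin{theorem}[Memory from postponed tokens]\label{thm:defer}
Let $Z\in\Sigma^m$ be generated from a prompt $W$ by a stateless sequential sampler. Let $S$ be a circuit that maps $(W,Z,s)$, with $s\in\zo^r$, to $\Sigma^{n-m}$, where $n>m$. Given a deterministic circuit $g$, call $i<m$ a \emph{hit} if $Z_i=g(W,Z_{<i})$, and let $\eta$ be the probability of fewer than $r$ hits.
\begin{enumerate}
\item There is a stateless masked sampler for $(Z,S(W,Z,U_r))$ with total variation error at most $\eta$. Its size is polynomial in $n$ and in the sizes of the given circuits.
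\item If $m>2qr$, then some $g$ of size $\poly(m)$ has $\eta\leq e^{-r/4}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Imagine running the sequential sampler and tossing an independent fair coin at each hit. The coin decides whether the token is written or left blank. At any point, the blanks to the left of the rightmost written token are hits, so their values can be recomputed from left to right using $g$. The canvas thus determines the prefix of $Z$ up to that token, together with all the coins tossed at hits in that prefix.

One step of the masked sampler reconstructs this prefix, continues the imagined process until the next token that is to be written, and writes it. Position $m$ is never a hit, so eventually it is written. Let $s$ consist of the first $r$ coins, padded with zeros if necessary. Conditioned on any $(W,Z)$ with at least $r$ hits, $s$ is uniform. The sampler next writes $S(W,Z,s)$ from left to right, reconstructing $(Z,s)$ at every step. Once position $n$ is written, it fills the remaining blanks from left to right using $g$. The current stage is determined by whether positions $m$ and $n$ are blank. This proves the first item.

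For the second, let $g$ predict the symbols of a fixed string. If that string is chosen uniformly, then for every $Z$ the number of hits is binomial with mean $(m-1)/q\geq2r$. By the Chernoff bound, it is below $r$ with probability at most $e^{-r/4}$. Some fixed string achieves this bound on average over $(W,Z)$.
\end{proof}

The first item places no restriction on the alphabet. For predictable text, such as text in which the most likely token occurs a constant fraction of the time, it provides $\Omega(m)$ hidden bits.

Consider a cover distribution $(Z,Y)$. A \emph{public-key steganography scheme for $Y$ given $Z$} has an efficient encoder that takes a public key, a message, and the history $Z$, and outputs a string $Y'$. For every message, $(\pk,Z,Y')$ must be computationally indistinguishable from $(\pk,Z,Y)$, and the holder of the secret key must efficiently recover the message from $(Z,Y')$ with negligible error. Von Ahn and Hopper~\cite{vAH04} construct such schemes for samplable channels with sufficient entropy. When $Y$ is uniform, any encryption scheme with pseudorandom ciphertexts is an example.

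\begin{corollary}[Stateless public-key steganography]\label{cor:stego}
Assume that one-way functions exist. Let $(Z,Y)$ be a cover distribution in which $Z$ has length $m>2q\lambda$ and is generated by a polynomial-size stateless sequential sampler. If there is a public-key steganography scheme for $Y$ given $Z$, then there is one for the entire cover whose encoder is a polynomial-size stateless masked sampler.
\end{corollary}
\begin{proof}
The prompt consists of the public key and the message. Let $S(W,Z,s)$ run the given encoder on history $Z$ with coins $G(s)$, where $G$ is a pseudorandom generator with seed length $\lambda$. Take the sampler of Theorem~\ref{thm:defer}, with $r=\lambda$, as the new encoder. Its output is within $e^{-\lambda/4}$ of $(Z,S(W,Z,U_\lambda))$, which is computationally indistinguishable from $(Z,Y')$ even given the secret key. Both correctness and security therefore carry over.
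\end{proof}

The encoder in Corollary~\ref{cor:stego} has no secret in its description and passes no state between steps. All its hidden information lies in the order of its writes. That sequence of writes is itself the output of a stateless sequential sampler over the alphabet $[n]\times\Sigma$, so the impossibility result of~\cite{ABL26} applies to it. For a model that chooses where to write, a bound on state thus gives a guarantee against a monitor-evading public-key channel when the monitor sees the generation order. The finished text alone does not support such a guarantee.

\end{document}
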